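\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ap}{\mathscr{A}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Spr}{\mathcal{O}_{\mathrm{Spr}}}

\begin{document}

\title[The wave front set of theta representations]{A uniform computation of the stable wave front set of theta representations}
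\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Karasiewicz, Okada and Wang for the stable wave front set of a theta representation of a tame Brylinski--Deligne cover. There are two simplifications. A count of walls in an apartment shows that the parahoric restrictions of a theta representation have constituents of degree prime to $p$; this replaces the structure theory of genuine Hecke algebras. The Weyl denominator formula, read in the cohomology of a Springer fiber, bounds all the resulting nilpotent orbits at once; this replaces the analysis by Cartan type and the tables.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof, the same for every Cartan type, of the theorem of Karasiewicz--Okada--Wang \cite{KOW} on the stable wave front set of theta representations. We first recall the statement and its history. We then describe the proof and say which parts of it are borrowed.

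Theta representations are the analogues, for covering groups, of the trivial representation and of the even Weil representation. They occur as local components of residues of metaplectic Eisenstein series \cite{KP84}, and their wave front sets restrict the Fourier coefficients that these residues can have.

Let $\ol G$ be a tame $n$-fold Brylinski--Deligne cover of a split reductive $p$-adic group, as in Subsection \ref{ss:cover}. A theta representation $\Theta(\pi^\dagger,\nu)$ is the Langlands quotient attached to a distinguished genuine representation $\pi^\dagger$ of the covering torus $\ol T$ and an exceptional character $\nu$. Let $W$ be the Weyl group and $W_\nu$ the integral Weyl group of $\nu$. We write $j$ for truncated induction and $\Spr$ for the orbit given by the Springer correspondence.

\begin{theorem}[\cite{KOW}; Theorem \ref{thm:main} below]\label{thm:intro}
Assume Hypothesis \ref{hyp}. For every distinguished $\pi^\dagger$ and every exceptional $\nu$,
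\[
\WF^s(\Theta(\pi^\dagger,\nu))=\Spr(j_{W_\nu}^W\sgn).
\]
\end{theorem}

Hypothesis \ref{hyp} collects the three hypotheses of \cite{KOW}. It holds once $p$ is large in terms of the root datum and the ramification index of the field.

The formula was conjectured by Gao--Tsai \cite{GT22}, who proved an archimedean version. Earlier cases include those of Savin and Cai \cite{Cai19} in type $A$, Bump--Friedberg--Ginzburg \cite{BFG03} in type $B$, and Leslie \cite{Les19} in type $C$. The proof in \cite{KOW} uses the genuine pro-$p$ Iwahori--Hecke algebra to write $\WF^s(\Theta)$ as a maximum of orbits indexed by the vertices of an apartment. The maximum is then found with partitions in the classical types and with ten tables in the exceptional types, and is compared with the lists in \cite{GT22,GLT25}. Gao--Wang \cite{GW26} have since treated other Iwahori-spherical representations. They build on \cite{KOW} and use a duality map that is described type by type. We know of no earlier uniform proof.

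Our argument has three steps.
\begin{enumerate}
\item We compute the effect on $\Theta$ of passing from one pro-$p$ Iwahori subgroup to another. By Schur orthogonality, every constituent of a parahoric restriction of $\Theta$ then has degree prime to $p$.
\item Test functions and Lusztig's formula express $\WF^s(\Theta)$ as a maximum over the points of the apartment.
\item We split the Weyl denominator of the modified root system along the cosets of $W_\nu$. Each piece is the numerator of the character of a simple highest weight module, and the annihilators of these modules all have the same associated variety. This identifies the maximum.
\end{enumerate}

Step (2) follows \cite{KOW}, and through it Barbasch--Moy \cite{BM97} and Okada \cite{Oka21}. Lemmas \ref{lem:chiroots} and \ref{lem:test} and Propositions \ref{prop:reduction} and \ref{prop:max} have counterparts in \cite{KOW}, and the point where the maximum is attained is the one found there. We prove all of these; no result of \cite{KOW} is assumed. The simplifications lie in Steps (1) and (3). Step (1) adapts classical techniques for Iwahori-fixed vectors \cite{Cas80} and character degrees \cite{CF68}. Step (3) uses the idea, due to Joseph \cite{Jos84} and Borho--Brylinski--MacPherson \cite{BBM89}, of reading the character of a highest weight module as a characteristic class.

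Like \cite{KOW}, we rely on theorems of DeBacker and Lusztig. We also quote three classical facts about complex Lie algebras: Jantzen's character formula, Joseph's theorem on associated varieties, and the realization of Springer representations in polynomials. None of these involves a cover or compares orbits at different vertices. In exchange we need no presentation of a genuine Hecke algebra, no algebraic structure on covers of reductive quotients, and no explicit description of any nilpotent orbit. The word ``uniform'' refers to our argument, not to the proofs of the theorems quoted.

Section \ref{s:prelim} fixes notation and states the quoted results. Section \ref{s:theta} carries out Steps (1) and (2). Section \ref{s:comp} carries out Step (3), and the argument there involves no $p$-adic group.

\section{Preliminaries}\label{s:prelim}

Let $F$ be a $p$-adic field, $\oo\supset\mathfrak p=\varpi\oo$ its integers and maximal ideal, and $\ff$ its residue field, of order $q$. Let $G\supset B=TU$ be the $F$-points of a pinned split connected reductive group and its Borel subgroup. The root datum is $(X,\Phi,Y,\Phi^\vee)$, with positive and simple roots $\Phi^+\supset\Delta$, Weyl group $W$, longest element $w_0$, and $\rho=\frac12\sum_{\alpha>0}\alpha$. Let $T_\oo\supset T_\oo^+$ be the maximal compact and maximal pro-$p$ subgroups of $T$.

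Let $\GG\supset\BB\supset\mathbb T$ be the complex groups with the same based root datum. Over $F$, and over $\ff$ in good characteristic, we identify stable (that is, geometric) nilpotent orbits with complex orbits by their weighted Dynkin diagrams. This respects the Zariski closure order and the Springer correspondence, which we normalize by $\Spr(\sgn)=\{0\}$.

For a root system $\Psi\subset\Phi$, put $\Pi_\Psi=\prod_{\alpha\in\Psi\cap\Phi^+}\alpha\in S(X\otimes\C)$. The $W$-translates of $\Pi_\Psi$ span the irreducible representation $j_{W(\Psi)}^W\sgn$, which does not occur in lower degree \cite[\S11.2]{Car85}. For $\lambda\in X\otimes\R$ put
\[
\Phi(\lambda)=\{\alpha\in\Phi:\lambda(\alpha^\vee)\in\Z\},\qquad W_\lambda=W(\Phi(\lambda)),\qquad \OO_\lambda=\Spr(j_{W_\lambda}^W\sgn).
\]

\subsection{Covering groups}\label{ss:cover}

Let $n$ divide $q-1$. As in \cite{KOW}, $\ol G$ is the $n$-fold Brylinski--Deligne cover attached to a pair $(D,\eta)$ with $\eta$ trivial; see \cite{GG18}. Let $Q$ be its $W$-invariant quadratic form on $Y$. The associated bilinear form satisfies $B_Q(y,\alpha^\vee)=Q(\alpha^\vee)\alpha(y)$. A bar over a subgroup of $G$ denotes its preimage. We fix an embedding $\mu_n\subset\C^\times$, through which $\mu_n$ acts in genuine representations. Unipotent subgroups and pro-$p$ subgroups of $G$ lift uniquely to $\ol G$, and we identify them with their lifts.

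For an affine root $a=\alpha+k$ put
\[
\ol e_a(t)=\ol e_\alpha(\varpi^kt),\qquad \ol w_a(t)=\ol e_a(t)\ol e_{-a}(-t^{-1})\ol e_a(t),\qquad \ol h_a(t)=\ol w_a(t)\ol w_a(-1),
\]
where $\ol e_\alpha$ is the lifted root subgroup. With $(\ ,\ )_n$ the Hilbert symbol, we have
\begin{equation}\label{eq:h}
\ol h_a(t)\ol h_a(u)=(t,u)_n^{Q(\alpha^\vee)}\ol h_a(tu),\qquad \ol h_a(t)=(\varpi,t)_n^{kQ(\alpha^\vee)}\ol h_\alpha(t).
\end{equation}

Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The vectors $\alpha/n_\alpha$ form the modified root system, whose Weyl group is $W$. An element $\nu\in X\otimes\R$ is \emph{exceptional} if $\nu(n_\alpha\alpha^\vee)=1$ for all $\alpha\in\Delta$. Equivalently, $\nu$ differs from $\frac12\sum_{\alpha>0}\alpha/n_\alpha$ by a $W$-fixed vector. We fix such a $\nu$. The Weyl denominator formula for the modified root system reads
\begin{equation}\label{eq:denominator}
\sum_{w\in W}\sgn(w)e^{w\nu}=e^\nu\prod_{\alpha>0}(1-e^{-\alpha/n_\alpha}).
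\end{equation}

We also fix a distinguished genuine character $\chi^\dagger$ of $Z(\ol T)$ \cite[\S6]{GG18}. We use only that $\chi^\dagger$ is unitary, $W$-invariant, trivial on $T_\oo^+$, and trivial on $\ol h_\alpha(t^{n_\alpha})$ for $\alpha\in\Delta$ and $t\in F^\times$. Let $\pi^\dagger$ be the irreducible representation of $\ol T$ with central character $\chi^\dagger$. Since $\ol T_\oo Z(\ol T)$ is maximal abelian in $\ol T$, the restriction of $\pi^\dagger$ to $\ol T_\oo$ is a sum of distinct characters. Let $\mathscr Z$ be the set of these characters.

\subsection{Parahoric subgroups}

Let $\Ap=Y\otimes\R$ be the apartment of $T$ in the building $\mathcal B(G)$, and let $G_{x,r}$ and $\g_{x,r}$ be the Moy--Prasad filtrations. For $x\in\Ap$, the finite reductive group $L_x=G_{x,0}/G_{x,0+}$ has root system $\Phi_x=\{\alpha:\alpha(x)\in\Z\}$. So does the connected centralizer $\GG_x\subset\GG$ of $\exp(2\pi ix)\in\mathbb T$. Put $\ol L_x=\ol G_{x,0}/G_{x,0+}$, and let $H_x$ be the simply connected Chevalley group over $\ff$ with root system $\Phi_x$.

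\begin{lemma}\label{lem:split}
The natural map $H_x\to L_x$ lifts to a homomorphism $\iota_x:H_x\to\ol L_x$ with $\iota_x(\alpha^\vee(u))=\ol h_{\alpha-\alpha(x)}(u)$. Its image is normal, and $\ol L_x=\iota_x(H_x)\ol T_\oo$.
\end{lemma}

\begin{proof}
Send the root subgroup of $\alpha\in\Phi_x$ to $\ol e_{\alpha-\alpha(x)}$. By \cite[\S6, Theorem 9]{Ste68}, $H_x$ is presented by its root elements with two kinds of relations. The additivity and commutator relations take place inside $p$-subgroups. The rank one relations say that a given element conjugates one root element to another. Both kinds persist in $\ol L_x$, because $p$-subgroups of $L_x$ lift uniquely. Finally, $\ol T_\oo$ normalizes the root subgroups and generates $\ol L_x$ together with them.
\end{proof}

Let $\chi$ be a genuine character of $\ol T_\oo/T_\oo^+$. Call an affine root $a$ a \emph{$\chi$-root}, and its zero set a \emph{$\chi$-wall}, if $\chi(\ol h_a(u))=1$ for all $u\in\oo^\times$.

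\begin{lemma}\label{lem:chiroots}
For each $\chi\in\mathscr Z$ there is a point $x_\chi\in\Ap$ with $\Phi_{x_\chi}=\Phi$ such that $a=\alpha+k$ is a $\chi$-root if and only if $a(x_\chi)\in n_\alpha\Z$.
\end{lemma}

\begin{proof}
The character $u\mapsto(\varpi,u)_n^{Q(\alpha^\vee)}$ of the cyclic group $\ff^\times$ has order $n_\alpha$. For $\alpha\in\Delta$ the order of $\chi\circ\ol h_\alpha$ divides $n_\alpha$, so by \eqref{eq:h} some $\alpha+k_\alpha$ is a $\chi$-root. Let $x_\chi$ be a common zero of these affine roots. Then $\chi\circ\iota_{x_\chi}$ is trivial on the simple coroots, hence on all coroots. So every affine root vanishing at $x_\chi$ is a $\chi$-root, and \eqref{eq:h} gives the rest.
\end{proof}

\subsection{Nilpotent orbits and invariant distributions}

The following is assumed from now on.

\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item There is an exponential or mock exponential map $\exp:\g_{0+}\to G_{0+}$ as in \cite[\S3.2]{DeB02a}.
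\item The hypotheses of \cite[\S4.2]{DeB02b} are satisfied; in particular $p$ is good for every $L_x$.
\item There is a nondegenerate invariant symmetric form $\mathsf B$ on $\g$ as in \cite[Proposition 4.1]{AR00}.
\end{enumerate}
\end{hypothesis}

Thus $\exp$ is an equivariant, measure preserving homeomorphism. For $r>0$ it maps $\g_{x,r}$ onto $G_{x,r}$, induces the Moy--Prasad isomorphism on the graded pieces, and satisfies
\begin{equation}\label{eq:exp}
\exp(Z'+Z+\g_{x,r+})=\exp(Z')\exp(Z)G_{x,r+}\qquad(Z'\in\g_{x,r},\ Z\in\g_{x,0+}).
\end{equation}
Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\oo$, and use $\psi\circ\mathsf B$ to define the Fourier transform $f\mapsto\hat f$ on $\g$. The annihilator of $\g_{x,r}$ is $\g_{x,(-r)+}$. For $r>0$ and $\xi\in\g_{x,-r}$ we get a character $\psi_\xi(\exp Z)=\psi(\mathsf B(\xi,Z))$ of $G_{x,r}$.

For an irreducible representation $\pi$ of $\ol G$ and $f\in C_c^\infty(\g)$, put $\pi[f]=\int_{\g_{0+}}f(Z)\pi(\exp Z)\,dZ$. The local character expansion is the identity
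\[
\operatorname{tr}\pi[f]=\sum_\OO c_\OO(\pi)I_\OO(\hat f)
\]
for $f$ supported near $0$. Here $\OO$ runs over the nilpotent $G$-orbits and $I_\OO$ is the orbital integral. The stable wave front set $\WF^s(\pi)$ consists of the maximal stable orbits that contain some $\OO$ with $c_\OO(\pi)\ne0$.

\begin{theorem}[DeBacker {\cite[Theorem 2.1.5 and Remark 2.1.7]{DeB02a}}]\label{thm:homog}
Let $\mathcal D$ be a $G$-invariant distribution on $\g$. Suppose that, for all $x\in\mathcal B(G)$ and $r>0$, it kills every function in $C_c(\g/\g_{x,0})$ supported on a coset in $\g_{x,-r}/\g_{x,(-r)+}$ that contains no nilpotent element. Then $\mathcal D$ agrees on $\sum_xC_c(\g/\g_{x,0})$ with a linear combination of the $I_\OO$.
\end{theorem}

Call $(x,e,h)\in\Ap\times\g\times Y$ \emph{adapted} if there is an $\mathfrak{sl}_2$-triple $(e,dh(1),e')$ in $\g_{x,0}$; the zero triple is allowed. Write $\ul e$ for the image of $e$ in $\mathfrak l_x=\g_{x,0}/\g_{x,0+}$.

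\begin{theorem}[Barbasch--Moy \cite{BM97}, DeBacker {\cite[\S\S4.3--4.5, 5.2]{DeB02b}}]\label{thm:lift}\
\begin{enumerate}
\item Every nilpotent $G$-orbit contains the element $e$ of an adapted triple.
\item For $x\in\Ap$, every nilpotent $L_x$-orbit in $\mathfrak l_x$ contains $\ul e$ for some adapted $(x,e,h)$. For every adapted triple, $h$ is a Dynkin cocharacter of $\ul e$.
\item If $(e,dh(1),e')$ is an $\mathfrak{sl}_2$-triple with $e\in\g_{z,-r}$ and $e'\in\g_{z,r}$, then every nilpotent $G$-orbit meeting $e+\g_{z,(-r)+}$ has $e$ in its $p$-adic closure.
\end{enumerate}
\end{theorem}

An $\mathfrak{sl}_2$-triple for $\GG_x$ with neutral element $h$ is also one for $\GG$. So by (2), the complex orbit of $e$ is the $\GG$-saturation of the complex orbit of $\ul e$.

\subsection{The Kawanaka wave front set}

Let $\ul e\in\mathfrak l_x$ be nilpotent, with Dynkin cocharacter $h$. Let $N_h\subset L_x$ be the unipotent subgroup corresponding to the weights $\le-2$ of $h$; we also view it in $H_x$. It maps onto the weight space $\mathfrak l_x(-2)$, so $\psi(\mathsf B(\ul e,-))$ defines a character $\psi_{\ul e}$ of $N_h$. The representations $\Gamma_{\ul e}=\Ind_{N_h}^{H_x}\psi_{\ul e}$ are positive multiples of Kawanaka's generalized Gelfand--Graev representations.

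\begin{theorem}[Lusztig \cite{Lus92}, Achar--Aubert \cite{AA07}, Taylor {\cite[\S\S14--15]{Tay16}}]\label{thm:lusztig}
Let $\theta$ be a character of the split torus of $H_x$ and put $\Psi=\{\alpha\in\Phi_x:\theta\circ\alpha^\vee=1\}$. Let $\tau$ be a constituent of the principal series of $\theta$, of degree prime to $p$. Among the stable orbits of those $\ul e$ for which $\tau$ occurs in $\Gamma_{\ul e}$ there is a greatest one in the closure order, namely $\Spr(j_{W(\Psi)}^{W(\Phi_x)}\sgn)$.
\end{theorem}

This is Lusztig's formula in the case of semisimple characters. In good characteristic these are exactly the characters of degree prime to $p$; see \cite[Chapter 8]{Car85} for connected center. The general case reduces to that one by a regular embedding, which changes neither the $p$-part of the degree nor the wave front set \cite[Lemma 14.12]{Tay16}.

\subsection{Highest weight modules and Springer fibers}

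The two results here hold for any connected complex reductive group, in particular for each $\GG_x$. Call $\lambda\in X\otimes\R$ \emph{dominant regular} if $\lambda(\alpha^\vee)>0$ for all $\alpha\in\Phi(\lambda)\cap\Phi^+$. Let $L(\lambda)$ be the simple module of highest weight $\lambda-\rho$ over $\g_\C=\operatorname{Lie}\GG$. We identify $\g_\C$ with its dual by an invariant form.

\begin{theorem}\label{thm:hw}
Let $\lambda$ be dominant regular.
\begin{enumerate}
\item \textup{(Jantzen \cite{Jan79}; see also \cite[Theorem 1]{KW88}.)} We have
\[
\operatorname{ch}L(\lambda)=\sum_{w\in W_\lambda}\sgn(w)e^{w\lambda-\rho}\Big/\prod_{\alpha>0}(1-e^{-\alpha}).
\]
\item \textup{(Joseph \cite[Theorem 3.10]{Jos85}.)} The representation $j_{W_\lambda}^W\sgn$ corresponds to the trivial local system on $\OO_\lambda$, and the associated variety of $\operatorname{Ann}L(\lambda)$ is $\ol{\OO_\lambda}$.
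\end{enumerate}
\end{theorem}

Part (2) is Joseph's theorem for the maximal ideal, whose Goldie rank representation is the sign character of $W_\lambda$; compare \cite{GT22}. Its first assertion holds for every $\lambda\in X\otimes\R$, since adding a multiple of $2\rho$ does not change $\Phi(\lambda)$.

For nilpotent $e\in\g_\C$, let $\mathscr B_e\subset\GG/\BB$ be its Springer fiber. Sending $\mu\in X$ to the first Chern class of the line bundle $\mathcal L_\mu=\GG\times^\BB\C_\mu$ defines an algebra map $c:S(X\otimes\C)\to H^*(\mathscr B_e,\C)$.

\begin{theorem}[\cite{HS77,BM81}; see {\cite[\S6.5]{CG97}}]\label{thm:springer}
The Springer representation attached to $e$ and the trivial local system first occurs in $S(X\otimes\C)$ in degree $\dim\mathscr B_e$. It occurs there once, and $c$ is injective on this copy. In particular, if this representation is $j_{W(\Psi)}^W\sgn$, then $c(\Pi_\Psi)\ne0$.
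\end{theorem}

\section{Theta Representations}\label{s:theta}

In this section we determine enough about the parahoric restrictions of a theta representation to express its wave front set in terms of root systems.

\subsection{The Jacquet module}

For $\lambda\in X\otimes\R$, let $\delta_\lambda$ be the character $y(t)\mapsto|t|^{\lambda(y)}$ of $T$. The theta representation $\Theta=\Theta(\pi^\dagger,\nu)$ is the Langlands quotient \cite{BJ13} of the normalized principal series $I(\nu)=\Ind_{\ol B}^{\ol G}(\pi^\dagger\otimes\delta_\nu)$.

The next lemma is well known \cite{KP84}, \cite[Theorem 3.6]{Gao20}. We include the standard argument because $\pi^\dagger$ need not be unramified.

\begin{lemma}\label{lem:jacquet}
The unnormalized Jacquet module $\Theta_U$ is $\pi^\dagger\otimes\delta_{\rho+w_0\nu}$.
\end{lemma}

\begin{proof}
For $\alpha\in\Delta$, let $I_\alpha$ be the principal series of the rank one Levi subgroup induced from $\pi^\dagger\otimes\delta_\nu$. Choose a nonzero $v\in\pi^\dagger$ of weight $\chi\in\mathscr Z$ and a $\chi$-root $a=\alpha+k$. The intertwining integral $Af(g)=\int_Ff(\ol w_a(1)\ol e_a(t)g)\,dt$ on $I_\alpha$ converges and is nonzero. We show that it has a kernel.

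Define $f\in I_\alpha$ by $f=qv$ on $\ol e_{-a}(\mathfrak p)$ and $f=-v$ on $\ol w_a(1)\ol e_a(\oo)$. As $a$ is a $\chi$-root, $f$ is the Borel-fixed vector of a Steinberg representation of the group $\mathrm{SL}_2(\ff)$ attached to the wall $a=0$. Since $\ol w_a(1)\ol e_a(t)=\ol h_a(-t)^{-1}\ol e_a(-t)\ol e_{-a}(t^{-1})$,
\[
Af(1)=-v+q\int_{|t|>1}|t|^{-1-1/n_\alpha}\,\pi^\dagger(\ol h_a(-t))^{-1}v\,dt.
\]
By \eqref{eq:h}, the integral over $|t|=q^m$ is $(1-q^{-1})q^{-m/n_\alpha}v$ if $n_\alpha\mid m$, and $0$ otherwise. Hence $Af(1)=0$. A Borel-fixed Steinberg vector in a principal series is determined by its value at $1$, so $Af=0$.

Thus $\ker A$ takes up the exponent $\nu$ of $I_\alpha$, and $A(I_\alpha)$ has only the exponent $s_\alpha\nu$. Now $\Theta$ is a quotient of the representation induced from $A(I_\alpha)$. By the geometric lemma, the factors of $I(\nu)_U$ are the distinct representations $\pi^\dagger\otimes\delta_{\rho+w\nu}$, and those of $\Theta_U$ satisfy $w\alpha<0$. This holds for all $\alpha\in\Delta$, so $w=w_0$. Finally $\Theta_U\neq0$, because $\Theta$ embeds in $I(w_0\nu)$.
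\end{proof}

\subsection{Crossing walls}

For $x\in\mathcal B(G)$, let $E_x$ be the averaging operator over $G_{x,0+}$ and put $\Theta^x=E_x\Theta$. If $x$ lies in an alcove $C$, we write $I_C^+$, $E_C$ and $\Theta^C$ for $G_{x,0+}$, $E_x$ and $\Theta^x$. For $C\subset\Ap$ the operator $E_C$ commutes with $\ol T_\oo$. Let $\Theta^{C,\chi}$ be the $\chi$-weight space of $\Theta^C$.

\begin{proposition}\label{prop:walls}
Let $C,C'\subset\Ap$ be alcoves.
\begin{enumerate}
\item The space $\Theta^C$ is the direct sum of the $\Theta^{C,\chi}$ with $\chi\in\mathscr Z$, and each of these is a line.
\item The operator $E_CE_{C'}$ acts on $\Theta^{C,\chi}$ by $q^{-m}$, where $m$ is the number of walls between $C$ and $C'$ that are not $\chi$-walls.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $C,C'$ be adjacent along the wall $a=0$, with $a>0$ on $C$. Let $x$ be a generic point of their common face. Then $H_x=\mathrm{SL}_2(\ff)$ acts on $\Theta^x$, and $E_C$, $E_{C'}$ are the averages over its two opposite root subgroups. For any weight $\chi$ of $\Theta^C$, the Bruhat decomposition gives
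\[
E_CE_{C'}=q^{-1}\Big(1+\sum_{u\in\ff^\times}\chi(\ol h_a(u))\,E_C\ol w_a(1)\Big)\quad\text{on }\Theta^{C,\chi}.
\]
If $a$ is not a $\chi$-root, this is $q^{-1}$. If $a$ is a $\chi$-root, then $E_C\ol w_a(1)$ acts by $1$ on trivial representations of $\mathrm{SL}_2(\ff)$ and by $-q^{-1}$ on Steinberg representations. So in that case the eigenvalues of $E_CE_{C'}$ lie in $\{1,q^{-2}\}$.

Moreover $I_C^+=G_{x,0+}\,\ol e_a(\oo)$, so $E_{C'}E_CE_{C''}=E_{C'}E_{C''}$ for every alcove $C''\subset\Ap$ on which $a>0$. By induction, a minimal gallery $C_0,\dots,C_l$ in $\Ap$ satisfies
\begin{equation}\label{eq:gallery}
E_{C_l}E_{C_{l-1}}\cdots E_{C_0}=E_{C_l}E_{C_0}.
\end{equation}
It follows that $E_{C'}:\Theta^C\to\Theta^{C'}$ is bijective for all alcoves $C,C'\subset\Ap$.

Put $y=n\sum_{\alpha>0}\alpha^\vee$ and let $t\in Z(\ol T)$ lift $y(\varpi)$. By Jacquet's lemma the projection $\Theta^C\to\Theta_U$ is onto. For $v\in\Theta^C$ and $k\ge0$, the Iwahori factorization shows that $E_Ct^kv$ is the average of $t^kv$ over $I_C^+\cap U$. So the projection carries $E_Ct$ to $t$. Also, if $v$ projects to $0$, then $E_Ct^kv=0$ for large $k$. This says that $E_{t^{-k}C}v=0$, whence $v=0$. Thus $\Theta^C\simeq\Theta_U$, and Lemma \ref{lem:jacquet} gives (1).

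The same lemma shows that $E_Ct$ acts on $\Theta^C$ by $\chi^\dagger(t)q^{-d/2}$, where
\[
d=2(\rho-\nu)(y)=\sum_{\alpha>0}\Big(1-\frac1{n_\alpha}\Big)\alpha(y).
\]
This holds for every $C\subset\Ap$. Conjugating by $w_0$, and using the $W$-invariance of $\chi^\dagger$, we find that $E_Ct^{-1}$ acts by $\chi^\dagger(t)^{-1}q^{-d/2}$. Hence $E_CE_{t^{\pm1}C}=E_Ct^{\pm1}E_Ct^{\mp1}$ acts on $\Theta^C$ by $q^{-d}$.

We compute this scalar again on the line $\Theta^{C,\chi}$, going out and back along a minimal gallery from $C$ to $t^{\pm1}C$. By \eqref{eq:gallery} it is a product with one factor for each wall crossed. The factor is $1$ or $q^{-2}$ at a $\chi$-wall, and $q^{-1}$ at any other wall. For each $\alpha>0$ we cross $\alpha(y)$ consecutive walls parallel to $\ker\alpha$. By Lemma \ref{lem:chiroots}, exactly $\alpha(y)/n_\alpha$ of them are $\chi$-walls. So the other walls already contribute $q^{-d}$, and every $\chi$-wall contributes $1$.

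Each wall of $C$ separates $C$ from $tC$ or from $t^{-1}C$, and so is crossed first by some such gallery. This proves (2) for adjacent alcoves. The general case follows from \eqref{eq:gallery}.
\end{proof}

Since $\Theta$ is irreducible, part (1) also shows that
\begin{equation}\label{eq:span}
\Theta=\sum_{C\subset\mathcal B(G)}\Theta^C.
\end{equation}

\begin{corollary}\label{cor:degree}
Let $x\in\Ap$. Every irreducible $H_x$-constituent of $\Theta^x$ has degree prime to $p$, and lies in the principal series of $\chi\circ\iota_x$ for some $\chi\in\mathscr Z$. Every $\chi\in\mathscr Z$ arises in this way.
\end{corollary}

\begin{proof}
Choose an alcove $C\subset\Ap$ with $x$ in its closure, and let $B_x\subset L_x$ be the corresponding Borel subgroup. For any alcove $C'$ of the building, $E_x\Theta^{C'}$ is fixed by $I_{C'}^+\cap G_{x,0}$. The image of this group in $L_x$ is the unipotent radical of a Borel subgroup, as one sees in an apartment containing $x$ and $C'$. So by \eqref{eq:span}, $\Theta^C$ generates $\Theta^x$ under $\ol L_x$. Decompose $\Theta^x$ into irreducible $\ol L_x$-modules. Then each summand contains one of the lines $\Theta^{C,\chi}$, and each of these lines lies in a summand.

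Let $\sigma$ be a summand, with an invariant inner product, and let $v\in\sigma$ be a unit vector spanning $\Theta^{C,\chi}$. Let $\dot w\in\ol L_x$ represent an element $w$ of the Weyl group of $L_x$. If $w\chi\ne\chi$, then $\dot wv$ is orthogonal to $v$. If $w\chi=\chi$, then $\dot wv$ spans $\Theta^{wC,\chi}$, so
\[
|\langle\dot wv,v\rangle|^2=\|E_{wC}v\|^2=\langle E_CE_{wC}v,v\rangle=q^{-m(w)}.
\]
Here $m(w)$ is an integer, and $m(w)\le\ell(w)$, by Proposition \ref{prop:walls}(2). Schur orthogonality and the Bruhat decomposition now give
\[
\frac{[L_x:B_x]}{\dim\sigma}=\sum_wq^{\ell(w)}|\langle\dot wv,v\rangle|^2=\sum_{w\chi=\chi}q^{\ell(w)-m(w)}\in\Z.
\]
As $[L_x:B_x]\equiv1\pmod p$, the degree of $\sigma$ is prime to $p$.

By Lemma \ref{lem:split} and Clifford's theorem, the $H_x$-constituents of $\sigma$ are conjugate under $\ol T_\oo$, and their degree divides $\dim\sigma$. One of them has a Borel eigenvector of weight $\chi\circ\iota_x$. Since $\ol T_\oo$ is abelian, all of them do.
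\end{proof}

\subsection{Test functions}

Write $c_\OO=c_\OO(\Theta)$. Call an adapted triple $(x,e,h)$ \emph{visible} if the $H_x$-modules $\Theta^x$ and $\Gamma_{\ul e}$ share a constituent. The next lemma is the argument of \cite{BM97} and \cite[\S3]{DeB02a}, carried out on $\ol G$.

\begin{lemma}\label{lem:test}
Let $(x,e,h)$ be adapted.
\begin{enumerate}
\item If it is visible, then $e$ lies in the closure of an orbit $\OO$ with $c_\OO\ne0$.
\item If $G\cdot e$ is maximal among the orbits with $c_\OO\ne0$, then it is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
Define an invariant distribution by $\mathcal D(\hat f)=\operatorname{tr}\Theta[f]$. We check the condition of Theorem \ref{thm:homog}. Let $\hat f\in C_c(\g/\g_{z,0})$ be supported on $\xi+\g_{z,(-r)+}$, where $\xi\in\g_{z,-r}$ and $r>0$. Then $f$ is supported on $\g_{z,0+}$, and by \eqref{eq:exp} the group $G_{z,r}$ acts on the image of $\Theta[f]$ through $\psi_\xi$. Suppose this image is nonzero. By \eqref{eq:span}, the projector onto the $\psi_\xi$-eigenspace is nonzero on some $\Theta^C$. So $\psi_\xi$ is trivial on $G_{z,r}\cap I_C^+$. After conjugation we may assume that $z$ and $C$ lie in $\Ap$; pick $z'\in C$. Then $\xi$ annihilates $\g_{z,r}\cap\g_{z',0+}$. Hence $\xi$ is congruent modulo $\g_{z,(-r)+}$ to an element of $\sum_{\alpha(z'-z)>0}\g_\alpha$, which is nilpotent.

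So Theorem \ref{thm:homog} applies. It shows that the local character expansion holds on every $\g_{z,0+}$, that is, $\mathcal D=\sum c_\OO I_\OO$ on every $C_c(\g/\g_{z,0})$.

Now take $z=x-\frac r2h$ with $r>0$ small. Then $e\in\g_{z,-r}$ and $e'\in\g_{z,r}$. The pair $(G_{z,r},\psi_e)$ is the inflation of $(N_h,\psi_{\ul e})$ along $G_{x,0}\to L_x$. Let $\hat f$ be the characteristic function of $e+\g_{z,(-r)+}$. Then $\Theta[f]$ is a positive multiple of the projector onto the $\psi_e$-eigenspace. By Frobenius reciprocity, the triple is visible if and only if
\[
\sum_\OO c_\OO I_\OO(\hat f)\ne0.
\]
By Theorem \ref{thm:lift}(3), only orbits with $e$ in their closure contribute to the sum. Also $I_{G\cdot e}(\hat f)>0$. Both claims follow.
\end{proof}

\subsection{Reduction to root systems}

For $y\in\Ap$ put
\[
\Psi_y=\{\alpha\in\Phi:\alpha(y)\in n_\alpha\Z\}\subset\Phi_y,\qquad \OO^y=\Spr(j_{W(\Psi_y)}^{W(\Phi_y)}\sgn).
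\]
Thus $\OO^y$ is a nilpotent orbit of $\GG_y$.

\begin{proposition}\label{prop:reduction}
We have $\WF^s(\Theta)=\max\{\GG\cdot\OO^y:y\in\Ap\}$.
\end{proposition}

\begin{proof}
Let $x\in\Ap$, $\chi\in\mathscr Z$ and $y=x-x_\chi$. By Lemma \ref{lem:chiroots}, $\Phi_x=\Phi_y$, and $\chi\circ\iota_x\circ\alpha^\vee$ is trivial exactly for $\alpha\in\Psi_y$. So by Corollary \ref{cor:degree}, the orbits that Theorem \ref{thm:lusztig} attaches to the constituents of $\Theta^x$ are exactly the $\OO^{x-x_\chi}$ with $\chi\in\mathscr Z$.

A maximal orbit with $c_\OO\ne0$ comes from a visible triple, by Theorem \ref{thm:lift}(1) and Lemma \ref{lem:test}(2). Its stable orbit is therefore bounded above by some $\GG\cdot\OO^y$.

Conversely, given $y$, choose $\chi\in\mathscr Z$ and put $x=y+x_\chi$. Then $\Theta^x$ shares a constituent with $\Gamma_{\ul e}$ for some $\ul e$ in the stable orbit $\OO^y$. As $\Theta^x$ is an $\ol L_x$-module, we may replace $\ul e$ by any $L_x$-conjugate. So by Theorem \ref{thm:lift}(2) we may assume that it comes from a visible triple. By Lemma \ref{lem:test}(1), $\GG\cdot\OO^y$ is bounded above by the stable orbit of some $\OO$ with $c_\OO\ne0$.

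The two finite sets of stable orbits thus have the same maximal elements.
\end{proof}

\section{Computation of the Wave Front Set}\label{s:comp}

What remains is a statement about complex groups.

\begin{proposition}\label{prop:max}
We have $\OO^y\subset\ol{\OO_\nu}$ for every $y\in\Ap$, and $\GG\cdot\OO^y=\OO_\nu$ for some $y$.
\end{proposition}

Together with Proposition \ref{prop:reduction}, it gives the main theorem.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}. For every distinguished $\pi^\dagger$ and every exceptional $\nu$,
\[
\WF^s(\Theta(\pi^\dagger,\nu))=\Spr(j_{W_\nu}^W\sgn).
\]
\end{theorem}

The proposition rests on one lemma. Fix $y\in\Ap$ and a nilpotent $e\in\operatorname{Lie}\GG_y$. Let $\n$ be the nilradical of $\mathfrak b=\operatorname{Lie}\BB$, and put $\BB_y=\BB\cap\GG_y$. Let
\[
\mathscr B_e=\{g\BB_y\in\GG_y/\BB_y:\operatorname{Ad}(g^{-1})e\in\n\}
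\]
be the Springer fiber of $e$ \emph{for the group $\GG_y$}, with its map $c:S(X\otimes\C)\to H^*(\mathscr B_e,\C)$. Define a ring homomorphism from the group algebra of $X\otimes\R$ to $H^{\mathrm{even}}(\mathscr B_e,\C)$ by
\[
\kappa(e^\mu)=\exp(2\pi i\mu(y))\cdot\exp(c(\mu)).
\]

\begin{lemma}\label{lem:vanish}
If $\lambda$ is dominant regular for $\GG$ and $e\notin\ol{\OO_\lambda}$, then
\[
\kappa\Big(\sum_{w\in W_\lambda}\sgn(w)e^{w\lambda}\Big)=0.
\]
\end{lemma}

\begin{proof}
The annihilator in $U(\g_\C)$ of the highest weight vector of $L(\lambda)$ is stable under $\operatorname{ad}\mathfrak b$ and contains $\operatorname{Ann}L(\lambda)$. Its associated graded ideal contains $\mathfrak b$, and so defines a $\BB$-stable homogeneous ideal $J$ of $R=S(\g_\C/\mathfrak b)=\C[\n]$. By Theorem \ref{thm:hw}, the zero set of $J$ lies in $\n\cap\ol{\OO_\lambda}$, and as characters of $\mathbb T$,
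\[
\operatorname{ch}(R/J)=e^{\rho-\lambda}\operatorname{ch}L(\lambda)=\operatorname{ch}(R)\sum_{w\in W_\lambda}\sgn(w)e^{w\lambda-\lambda}.
\]

By Hilbert's syzygy theorem, $R/J$ has a finite resolution $P_\bullet$ by graded $\BB$-equivariant $R$-modules that are free of finite rank. Each $P_k$ has a filtration with quotients $R\otimes\C_{\mu_{kl}}$, where $\mu_{kl}\in X$. Indeed, a $\BB$-eigenvector of lowest degree is part of a basis, and we can induct on the rank. Comparing characters gives
\begin{equation}\label{eq:euler}
\sum_{k,l}(-1)^ke^{\mu_{kl}}=\sum_{w\in W_\lambda}\sgn(w)e^{w\lambda-\lambda}.
\end{equation}

View $P_\bullet$ as a complex of $\BB$-equivariant vector bundles on $\n$. It is exact away from $\ol{\OO_\lambda}$. Pull it back along the map $g\mapsto\operatorname{Ad}(g^{-1})e$ and divide by $\BB_y$. The result is a complex $\mathcal P_\bullet$ of vector bundles on $\mathscr B_e$, in which $\mathcal P_k$ is filtered by the line bundles $\mathcal L_{\mu_{kl}}$. It is exact because $e\notin\ol{\OO_\lambda}$.

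The element $s=\exp(2\pi iy)$ is central in $\GG_y$. So it acts fiberwise on $\mathcal P_\bullet$, and it acts on $\mathcal L_\mu$ by $\mu(s)=\exp(2\pi i\mu(y))$. For each $\zeta\in\C^\times$, the $\zeta$-eigenspaces of $s$ form an exact subcomplex. Taking its Chern character gives
\[
\sum_{\mu_{kl}(s)=\zeta}(-1)^k\exp(c(\mu_{kl}))=0.
\]
Multiply by $\zeta$ and sum over $\zeta$. This shows that $\kappa$ kills the left side of \eqref{eq:euler}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
For $y\in\Ap$ put $\lambda_y=\frac1nB_Q(y,-)\in X\otimes\R$. Then $\lambda_y(\alpha^\vee)=Q(\alpha^\vee)\alpha(y)/n$, so
\begin{equation}\label{eq:integral}
\Psi_y=\Phi_y\cap\Phi(\lambda_y).
\end{equation}

We begin with the second assertion. The fraction $Q(\alpha^\vee)/n$ has exact denominator $n_\alpha$. So we can choose $y$ such that, for all $\alpha\in\Delta$, we have $\alpha(y)\in\Z$ and $Q(\alpha^\vee)\alpha(y)/n\equiv1/n_\alpha\pmod\Z$. Then $\Phi_y=\Phi$, and $\lambda_y-\nu$ is integral on all coroots. Hence $\Psi_y=\Phi(\nu)$ and $\OO^y=\OO_\nu$.

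Now let $y$ be arbitrary and let $e\in\OO^y$. By \eqref{eq:integral}, $\Psi_y$ is an integral root system for $\GG_y$. So Theorems \ref{thm:hw}(2) and \ref{thm:springer}, applied to $\GG_y$, give $c(\Pi_{\Psi_y})\ne0$.

Apply $\kappa$ to the denominator formula \eqref{eq:denominator}. If $\alpha\notin\Psi_y$, then $\kappa(1-e^{-\alpha/n_\alpha})$ has nonzero constant term and is a unit. If $\alpha\in\Psi_y$, it equals $1-\exp(-c(\alpha)/n_\alpha)$, which is $c(\alpha)$ times a unit. Therefore
\[
\kappa\Big(\sum_{w\in W}\sgn(w)e^{w\nu}\Big)=(\text{unit})\cdot c(\Pi_{\Psi_y})\ne0.
\]
So $\kappa$ is nonzero on the partial sum over some coset $w_1W_\nu$. Choose the representative $w_1$ that maps $\Phi(\nu)\cap\Phi^+$ into $\Phi^+$. Then $\lambda=w_1\nu$ is dominant regular, and $W_\lambda=w_1W_\nu w_1^{-1}$. Thus $\OO_\lambda=\OO_\nu$, and the partial sum is $\pm\sum_{w\in W_\lambda}\sgn(w)e^{w\lambda}$. Lemma \ref{lem:vanish} now gives $e\in\ol{\OO_\nu}$.
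\end{proof}

\begin{thebibliography}{DeB02b}

\bibitem[AA07]{AA07} P. Achar and A.-M. Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu 6 (2007).

\bibitem[AR00]{AR00} J. Adler and A. Roche, \emph{An intertwining result for $p$-adic groups}, Canad. J. Math. 52 (2000).

\bibitem[BJ13]{BJ13} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).

\bibitem[BM97]{BM97} D. Barbasch and A. Moy, \emph{Local character expansions}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[BBM89]{BBM89} W. Borho, J.-L. Brylinski and R. MacPherson, \emph{Nilpotent orbits, primitive ideals, and characteristic classes}, Progr. Math. 78, Birkh\"auser, 1989.

\bibitem[BM81]{BM81} W. Borho and R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981).

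\bibitem[BFG03]{BFG03} D. Bump, S. Friedberg and D. Ginzburg, \emph{Small representations for odd orthogonal groups}, Int. Math. Res. Not. (2003).

\bibitem[Cai19]{Cai19} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Car85]{Car85} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Cas80]{Cas80} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).

\bibitem[CG97]{CG97} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CF68]{CF68} C. Curtis and T. Fossum, \emph{On centralizer rings and characters of representations of finite groups}, Math. Z. 107 (1968).

\bibitem[DeB02a]{DeB02a} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

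\bibitem[DeB02b]{DeB02b} S. DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat--Tits theory}, Ann. of Math. 156 (2002).

\bibitem[GG18]{GG18} W. T. Gan and F. Gao, \emph{The Langlands--Weissman program for Brylinski--Deligne extensions}, Ast\'erisque 398 (2018).

\bibitem[Gao20]{Gao20} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. 376 (2020).

\bibitem[GLT25]{GLT25} F. Gao, B. Liu and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, Sci. China Math. 68 (2025).

\bibitem[GT22]{GT22} F. Gao and W.-Y. Tsai, \emph{On the wavefront sets associated with theta representations}, Math. Z. 301 (2022).

\bibitem[GW26]{GW26} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[HS77]{HS77} R. Hotta and T. A. Springer, \emph{A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups}, Invent. Math. 41 (1977).

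\bibitem[Jan79]{Jan79} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[Jos84]{Jos84} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88 (1984).

\bibitem[Jos85]{Jos85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985).

\bibitem[KW88]{KW88} V. Kac and M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. USA 85 (1988).

\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

\bibitem[KP84]{KP84} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[Les19]{Les19} S. Leslie, \emph{A generalized theta lifting, CAP representations, and Arthur parameters}, Trans. Amer. Math. Soc. 372 (2019).

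\bibitem[Lus92]{Lus92} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. 94 (1992).

\bibitem[Oka21]{Oka21} E. Okada, \emph{The wavefront set over a maximal unramified field extension}, arXiv:2107.10591.

\bibitem[Ste68]{Ste68} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Tay16]{Tay16} J. Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. 224 (2016).

\end{thebibliography}

\end{document}
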